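# Existence for the Nirenberg problem for all spherical harmonics of large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every non-zero spherical harmonic of sufficiently large degree is the Gauss curvature of a metric conformal to the round metric on $S^2$. In even degree this is a theorem of Moser. In odd degree a general harmonic has no symmetry and the usual degree count vanishes, and we obtain a solution from the oscillation of the prescribed curvature. We also prove existence in every degree for harmonics with more than two nodal domains, which includes all $Y_{\ell,m}$ with $\ell\ge2$.

**Contents.** 1 Introduction. 2 Background. 3 Construction of the solution. A Numerical values.

## 1 Introduction

The *Nirenberg problem* is to describe the Gauss curvatures of the metrics $e^{2u}g_{\text{round}}$ on the unit sphere. In other words, one has to decide for which functions $K$ the equation
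$$1-\Delta u=Ke^{2u}\tag{1.1}$$
has a solution. By the Gauss–Bonnet theorem, $K$ must be positive somewhere. Moser [Mos73] proved that this is sufficient if $K$ is smooth and even. It is not sufficient in general: the identity of Kazdan and Warner [KW74] rules out all spherical harmonics of degree one and all odd powers of $x_3$.

Without symmetry, the main sufficient conditions come from Morse theory and degree theory [CY87, CY88, Han90, CL93, CGY93]. One counts the critical points of $K$ at which $K>0$ and $\Delta K<0$, with sign $(-1)^{\text{index}}$. Under non-degeneracy assumptions, there is a solution if this count differs from $1$. If it equals $1$, the degree of the problem vanishes, and both existence and non-existence occur, see [And21].

Spherical harmonics of odd degree are a basic example of this situation. If such a $K$ is a Morse function with smooth nodal set, then the count is the Euler characteristic of $\{K>0\}$, and this is always $1$. The zonal harmonics of degree at least two are covered by [XY93], and harmonics whose symmetry group has no fixed point by [And21, Theorem 1.6]. In [Cor26], the non-zonal $Y_{\ell,m}$ of odd degree were singled out as test cases, and existence for $Y_{3,1}$, $Y_{3,2}$, $Y_{3,3}$ was predicted numerically. Platt [Pla26] then found five solutions for $Y_{3,2}$ by a computer-assisted proof.

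The most difficult harmonics are those with only *two nodal domains*. By the examples of Stern and Lewy [Lew77, BH16], they fill a non-empty open subset of every eigenspace of odd degree. For them $\{K>0\}$ is a disc, as it is for the obstructed function $x_3$, so the topology of this set gives no reason for a solution to exist. Our main theorem covers whole eigenspaces, including these functions:

**Theorem 1.2.** *There exists $\ell_0$ such that (1.1) has a smooth solution for every non-zero spherical harmonic $K$ of degree $\ell\ge\ell_0$.*

The first step of the proof also gives a result in all degrees:

**Theorem 1.3.** *If $K$ is a spherical harmonic with more than two nodal domains, then (1.1) has a smooth solution. In particular, (1.1) is solvable for $K=Y_{\ell,m}$ if and only if $\ell\ne1$.*

This confirms the three predictions above. Its proof is a mountain pass argument of the classical kind, arranged so that it needs no non-degeneracy of $K$. The only harmonics we leave undecided are those of odd degree $3\le\ell<\ell_0$ with exactly two nodal domains. We have not computed $\ell_0$, and our proof gives a very large value.

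Theorem 1.2 is proved by contradiction. First, if there is no solution, then a flow pushes the superlevel sets of the variational functional $I$ onto those of $K$, which are unions of discs. This step follows the ideas of [CY87, Han90, CL93].

Second, the oscillation of $K$ allows us to replace $I$, up to a factor $\ell^{o(1)}$, by a functional $J$ that involves only $K^2$. In effect, $J$ is the mean field functional with weight $K^2$ at the parameter $16\pi$. Because $K^2$ is even, $J$ has the antipodal symmetry that $I$ lacks.

Third, a conservation law for eigenfunctions produces a path between two antipodal points along which the amplitude of $K$ is not too small. Unless $\|K\|_2/\|K\|_\infty$ is close to its least possible order $\ell^{-1/2}$, this path and the Borsuk–Ulam theorem give a contradiction. In the remaining case $K$ has only a few high peaks, and we use a path of metrics that transfers area from one peak to its antipode.

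Section 2 contains notation and known estimates. Both theorems are proved in Section 3, and the parameters chosen there are listed in Appendix A.

## 2 Background

### 2.1 The Nirenberg Problem

Integrals, $L^p$-norms and measures $|E|$ refer to the area measure normalised to total mass one, and $B(x,r)$ is a geodesic ball. Solvability is unchanged if $K$ is multiplied by a positive constant, so we always assume $\|K\|_\infty=1$.

Let $H=\{u\in H^1(S^2):\int u=0\}$, with inner product $\langle u,v\rangle=\int\nabla u\cdot\nabla v$. We write
$$D(u)=\int|\nabla u|^2,\qquad I(u)=e^{-D(u)}\int Ke^{2u},\qquad \mu_u=\frac{e^{2u}}{\int e^{2u}},\tag{2.1}$$
and regard $\mu_u$ both as a function and as a probability measure. By the Moser–Trudinger inequality, $u\mapsto e^{2u}$ is a smooth map $H\to L^2$ that takes weakly convergent sequences to convergent ones. Where $I>0$, we have
$$\nabla I(u)=2I(u)\,(T(u)-u),\qquad T(u)\in H,\quad -\Delta T(u)=\frac{Ke^{2u}}{\int Ke^{2u}}-1.\tag{2.2}$$
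Thus a critical point with $I>0$ becomes a smooth solution of (1.1) after adding a constant.

For $a\in\mathbb R^3$ with $|a|<1$, let
$$M_a(x)=a+(1-|a|^2)\frac{x+a}{|x+a|^2},\qquad U_a(x)=\log\frac{1-|a|^2}{|x-a|^2}.$$
The map $M_a$ is a Möbius transformation of $S^2$ with inverse $M_{-a}$ and Jacobian $e^{2U_{-a}}$. The functions $U_a$ are precisely the solutions of (1.1) for $K\equiv1$. For $v\in H$, let $[a,v]\in H$ be $v\circ M_{-a}+U_a$ minus its mean. Conformal invariance gives
$$\mu_{[a,v]}=(M_a)_*\mu_v,\qquad I([a,v])=\Big(e^{-D(v)}\int e^{2v}\Big)\int K\,d\mu_{[a,v]}.\tag{2.3}$$

Let $\mathcal S=\{v\in H:\int x\,e^{2v}=0\}$. The map $(a,v)\mapsto[a,v]$ is a homeomorphism from $\{|a|<1\}\times\mathcal S$ onto $H$, see [CY87, CL93]. The point $a$ is the conformal barycentre of $\mu_{[a,v]}$ in the sense of [DE86]. Whenever we write $u=[a,v]$, we mean that $v\in\mathcal S$, and we put $h=1-|a|$ and $\hat a=a/|a|$.

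### 2.2 Spherical Harmonics

Let $K$ be a spherical harmonic of degree $\ell\ge1$, so that $-\Delta K=\lambda K$ with $\lambda=\ell(\ell+1)$. Its *amplitude* is the continuous even function
$$A(x)=\ell\Big(\int_{B(x,1/\ell)}K^2\Big)^{1/2}.$$
Interior elliptic estimates at scale $1/\ell$ give
$$|K|+\ell^{-1}|\nabla K|+\ell^{-2}|\nabla^2K|\le CA(x)\quad\text{on }B(x,1/(2\ell)).\tag{2.4}$$
Sogge's estimate [Sog86] states that
$$\|K\|_6\le C\ell^{1/6}\|K\|_2.\tag{2.5}$$
In both, $C$ is an absolute constant. In polar coordinates $(\theta,\varphi)$ about any axis, write $K=\sum_{|m|\le\ell}K_m$, where $K_m$ depends on $\varphi$ through $e^{im\varphi}$. The orthogonality relations for associated Legendre functions [DLMF, §14.17] give
$$\int\frac{|K_m|^2}{\sin^2\theta}=\frac{2\ell+1}{2|m|}\,\|K_m\|_2^2\qquad(m\ne0).\tag{2.6}$$

Let $V_N\subset H$ be the span of the harmonics of degrees $1,\dots,N$. With $P_k$ the Legendre polynomials, put
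$$\Phi_x(y)=\sum_{k=1}^N\frac{2k+1}{k(k+1)}P_k(x\cdot y),\qquad\Lambda_N=\Phi_x(x)=2\log N+O(1).$$

**Proposition 2.7.** *For $\phi\in V_N$ we have $\phi(x)=\langle\phi,\Phi_x\rangle$ and*
$$\|\phi\|_\infty^2\le\Lambda_ND(\phi),\qquad\|\nabla\phi\|_\infty^2\le(N+1)^2D(\phi),\qquad|\Phi_x(y)|\le\frac3{1-x\cdot y}.$$

*Proof.* The identity and the first two bounds follow from the addition theorem, for harmonics and for their gradients, and the Cauchy–Schwarz inequality. Laplace's formula
$$P_k(\cos\theta)=\frac1\pi\int_0^\pi(\cos\theta+i\sin\theta\cos s)^k\,ds$$
shows that the partial sums of $\sum_{k\geq1} P_k(\cos\theta)$ are bounded by $2/(1-\cos\theta)$. The last bound follows by Abel summation. ∎

### 2.3 Geometric Analysis

We use the inequalities of Onofri [Ono82] and of Gui and Moradifam [GM18]. The second is the sharp form of an inequality of Aubin [Aub79].
$$\int e^{2u}\le e^{D(u)}\qquad(u\in H),\tag{2.8}$$
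$$\int e^{2v}\le e^{D(v)/2}\qquad(v\in\mathcal S).\tag{2.9}$$
If $0\le g\in H^1(S^2)$ and $E=\{g>0\}$ has $|E|\le1/2$, then
$$\int_Ee^{2g}\le C|E|\,e^{D(g)}.\tag{2.10}$$
To see this, symmetrise $g$ to a spherical cap and project the cap stereographically to a disc. Then use $2g\le g^2/D(g)+D(g)$ and Moser's inequality on the disc [Mos71].

**Proposition 2.11.** *Let $u=[a,v]$ and $0<t\le1$.*

*(a) If $I(u)\ge t$, then $D(v)\le2\log(1/t)$.*

*(b) If $D(v)\le2\log(1/t)$ and $a\ne0$, then*
$$\|\mu_v\|_2\le t^{-4},\qquad\|M_a-\hat a\|_2\le3\sqrt h,\qquad\int|x-\hat a|\,d\mu_u\le3t^{-4}\sqrt h.$$

*(c) We have $|D(u)^{1/2}-D(U_a)^{1/2}|\le D(v)^{1/2}$ and $D(U_a)=2\log(1/h)+O(1)$.*

*Proof.* Part (a) follows from (2.3) and (2.9). By (2.8) and Jensen's inequality, $\|\mu_v\|_2\le e^{2D(v)}\le t^{-4}$. Also
$$\|M_a-a\|_2^2=(1-|a|^2)^2\int|x+a|^{-2}\le4h\int|x+a|^{-1}=4h.$$
Together with (2.3) and Cauchy–Schwarz, this gives (b). Part (c) follows from the conformal invariance of $D$ and from $D(U_a)=-2\int U_a$. ∎

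## 3 Construction of the solution

We assume that (1.1) has no solution and derive a contradiction. Each of the five subsections contains one step of the argument.

### 3.1 Flowing to concentrated metrics

In this subsection $K$ is any smooth function with $\|K\|_\infty=1$ such that
$$\Delta K<0\quad\text{wherever }K>0.\tag{3.1}$$
Non-constant spherical harmonics have this property. The minimum of such a $K$ is not positive, so $T(u)\ne0$ whenever $\int Ke^{2u}>0$.

**Proposition 3.2.** *For every $t>0$ there is $R_0\geq1$ such that no $u\in H$ with $I(u)\ge t$ and $D(u)\ge R_0$ satisfies $T(u)=(1-\kappa)u$ with $\kappa\ge0$.*

*Proof.* Suppose there is a sequence of such $u=[a,v]$ with $D(u)\to\infty$. We omit the index and let constants depend on $K$ and $t$. By Proposition 2.11, $v$ is bounded and $h\to0$. Since $T(u)\ne0$, we have $\kappa\ne1$. Put $\rho=1/(1-\kappa)$, $\mu=\mu_u$ and $\bar K=\int K\,d\mu\ge t$. Then $u$ is smooth and
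$$-\Delta u=\rho\,(K\mu/\bar K-1).$$
Let $\xi$ be the unit vector in the direction of $\int x\,d\mu$, and let $F(x)=\xi\cdot x$. By Proposition 2.11, $\int|x-\xi|\,d\mu=O(\sqrt h)$. In particular $K(\xi)=\bar K+O(\sqrt h)$.

**The Kazdan–Warner identity.** The field $\nabla F$ is conformal, so $\int\Delta u\,\nabla u\cdot\nabla F=0$. Insert the equation for $u$, and use $\nabla\mu=2\mu\nabla u$, $\Delta F=-2F$ and $\int\nabla u\cdot\nabla F=\rho\bar K^{-1}\int KF\,d\mu$. The result is
$$\int\nabla K\cdot\nabla F\,d\mu=2(1-\rho)\int KF\,d\mu.\tag{3.3}$$
The left-hand side is $O(\sqrt h)$, and the integral on the right is $\bar K+O(\sqrt h)$. Hence $\rho=1+O(\sqrt h)$. Since $\kappa\ge0$, this forces $\rho\ge1$. So the left-hand side of (3.3) is at most $0$.

**The shape of $\mu$.** Up to a constant, $v=u\circ M_a+U_{-a}$. Pulling back the equation gives
$$-\Delta\big(v+(\rho-1)U_{-a}\big)=\rho\big((K\circ M_a)\,\mu_v/\bar K-1\big).$$
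The right-hand side is bounded in $L^2$, and $\|(\rho-1)U_{-a}\|_\infty=O(\sqrt h\log(1/h))$. So a subsequence of $v$ converges uniformly to some $v_\infty\in\mathcal S$. Since $K\circ M_a/\bar K\to1$ in $L^2$, we have $1-\Delta v_\infty=\mu_{v_\infty}$. Thus $v_\infty=[b,0]$ for some $b$, and $v_\infty\in\mathcal S$ gives $b=0$. It follows that, uniformly on $S^2$,
$$\mu=(1+o(1))\,e^{2U_a}=(1+o(1))\,\frac{4h^2}{(h^2+|x-\hat a|^2)^2}.$$

**The sign.** Let $x^\perp=x-(\xi\cdot x)\xi$. The last formula gives $|\xi-\hat a|=O(h)$ and
$$\int|x-\xi|^3d\mu=O(h^2),\qquad\int x^\perp\otimes x^\perp\,d\mu=(\mathrm{Id}_{T_\xi S^2}+o(1))\,h^2\log(1/h).$$
By the choice of $\xi$, we also have $\int x^\perp d\mu=0$. Taylor expansion at $\xi$ gives
$$\nabla K\cdot\nabla F=-\nabla K(\xi)\cdot x^\perp-\nabla^2K(\xi)(x^\perp,x^\perp)+O(|x-\xi|^3).$$
Hence the left-hand side of (3.3) equals $(-\Delta K(\xi)+o(1))\,h^2\log(1/h)$. This is positive, because $\Delta K$ has a negative maximum on $\{K\ge t/2\}$. We have reached a contradiction. ∎

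**Proposition 3.4.** *Assume that (1.1) has no solution. Let $t>0$ and let $R$ be sufficiently large. Then there is a homotopy $\eta_s$, $0\le s\le1$, of $\{I\ge t\}$ such that*
$$\eta_0=\mathrm{id},\qquad I(\eta_su)\ge I(u),\qquad D(\eta_1u)\ge R,$$
*and $\eta_su=u$ whenever $D(u)\ge R+1$.*

*Proof.* Take $R\ge R_0+2$. Let $\chi_1,\chi_2:\mathbb R\to[0,1]$ be Lipschitz functions such that $\chi_1$ passes from $0$ to $1$ on $[R-2,R-1]$, $\chi_2$ passes from $1$ to $0$ on $[R,R+1]$, and both are locally constant elsewhere. Define
$$W(u)=\chi_2(D(u))\Big(\nabla I(u)+\chi_1(D(u))\,\frac{\max\{0,-\langle\nabla I(u),u\rangle\}}{D(u)}\,u\Big).$$
This vector field on $H$ is bounded and locally Lipschitz. Expanding the square shows that $\langle\nabla I,W\rangle\ge D(W)$. Moreover $\langle W(u),u\rangle\ge0$ if $D(u)\ge R-1$. So the flow of $W$ does not decrease $I$ and never leaves $\{D\ge R\}$.

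We claim that $D(W)\ge\gamma>0$ on $\{I\ge t,\ D\le R\}$. Otherwise, by (2.2), this set contains a sequence $u_n$ with $T(u_n)-(1-\kappa_n)u_n\to0$. Here the $\kappa_n\ge0$ are bounded, and $\kappa_n=0$ unless $D(u_n)\ge R_0$. Along a subsequence, $u_n\rightharpoonup u$, $\kappa_n\to\kappa$ and $T(u_n)\to T(u)\ne0$. Hence $\kappa\ne1$, $u_n\to u$ strongly, and $T(u)=(1-\kappa)u$. If $\kappa=0$, then $u$ gives a solution of (1.1). If $\kappa>0$, then $u$ contradicts Proposition 3.2. This proves the claim.

Since $I\le1$ by (2.8), the flow up to time $1/\gamma$ is the required homotopy. ∎

**Corollary 3.5.** *If (1.1) has no solution, then $\{K>0\}$ is connected.*

*Proof.* Let $K(y_0),K(y_1)>0$. As $h\to0$, we have $I([(1-h)y_i,0])\to K(y_i)$. Two smooth functions with $I>0$ can be joined in $\{I>0\}$ by interpolating $e^{2u}$ linearly. So there is $t>0$, independent of $h$, such that $[(1-h)y_0,0]$ and $[(1-h)y_1,0]$ are joined in $\{I\ge t\}$ for all small $h$.

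By Proposition 2.11, we can choose $R$ so large that $a\ne0$ and $K(\hat a)>0$ whenever $I([a,v])\ge t$ and $D([a,v])\ge R$. Take $h$ so small that $\eta_1$ fixes both end points, and apply $\eta_1$ to the path. Along the new path, $\hat a$ joins $y_0$ to $y_1$ in $\{K>0\}$. ∎

*Proof of Theorem 1.3.* In even degree, Moser's theorem applies. In odd degree, the antipodal map exchanges positive and negative nodal domains. So $\{K>0\}$ is disconnected, and Corollary 3.5 gives a solution. The harmonic $Y_{\ell,m}$ has $\ell+1$ nodal domains if $m=0$, and $2|m|(\ell-|m|+1)$ otherwise. Both numbers exceed two if $\ell\ge2$. Finally, $Y_{0,0}$ is a positive constant, and degree one is excluded by [KW74]. ∎

### 3.2 Finding an approximate functional

From now on $K$ is a spherical harmonic of large degree $\ell$, and $c,C$ denote positive absolute constants. Put $L=\log\ell$. We write
$$X\lesssim Y\quad\text{if}\quad X\le e^{CL^{3/4}}\,Y.$$
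The factor $e^{CL^{3/4}}$ grows more slowly than every positive power of $\ell$.

Let $N=\lfloor\ell/L^3\rfloor$, $V=V_N$ and $\Lambda=\Lambda_N$, so that $\ell^2\lesssim e^\Lambda\lesssim\ell^2$. Let $\Pi:H\to V$ be the orthogonal projection, and let $\mathcal B=\{u\in H:D(u)\le L^{3/2}\}$. For $\phi\in V$ define
$$J(\phi)=\ell^{-1}e^{-D(\phi)}\,\|Ke^{2\phi}\|_2.\tag{3.6}$$
This functional is invariant under $\phi\mapsto\phi^-$, where $\phi^-(x)=\phi(-x)$.

By Proposition 2.7, $J\le\exp(2\sqrt{\Lambda D}-D)$. So $J(\phi)\ge\ell^{-2}$ implies $D(\phi)\le CL$, and in particular $\phi\in\mathcal B$. For $\phi\in V\cap\mathcal B$, the same proposition gives $\|\nabla\phi\|_\infty\le\ell$. Thus $\phi$ varies by at most $2$ on a ball of radius $1/\ell$, and
$$\|Ke^{2\phi}\|_2\ge c\,\ell^{-1}A(x)\,e^{2\phi(x)}\qquad\text{for all }x\in S^2.\tag{3.7}$$

**Proposition 3.8.**

*(a) For $\phi\in V\cap\mathcal B$ and $x\in S^2$, we have $J(\phi)\gtrsim A(x)\,e^{-D(\phi-\Phi_x)}$.*

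*(b) There is a continuous map $\Sigma:V\cap\mathcal B\to H$ with $D(\Sigma\phi-\phi)\le C$ and $I(\Sigma\phi)\gtrsim J(\phi)$. Moreover, $J\gtrsim J(\phi)$ on the segment from $\phi$ to $\Pi\Sigma\phi$.*

*(c) For $u\in\mathcal B$ and $x\in S^2$, we have*
$$I(u)\lesssim J(\Pi u),\qquad e^{-D(u)}\int_{B(x,1/\ell)}e^{2u}\lesssim e^{-D(\Pi u-\Phi_x)}.$$

*Proof.* Part (a) follows from (3.7) and the identity $2\phi(x)-D(\phi)=\Lambda-D(\phi-\Phi_x)$.

**Bounds for $f=Ke^{2\phi}$.** For $\phi\in V\cap\mathcal B$, we claim that
$$\|f\|_\infty\le C\ell\|f\|_2,\qquad\|\nabla f\|_2\le C\ell\|f\|_2,\qquad\Big|\int f\Big|\le CL^{-3/2}\ell^{-1}\|f\|_2.\tag{3.9}$$
The first bound follows from (2.4) and (3.7). For the other two, integration by parts gives
$$\int|\nabla f|^2=\int(\lambda+4|\nabla\phi|^2)f^2,\qquad\int f=-\frac1\lambda\int f\,(2\Delta\phi+4|\nabla\phi|^2).$$
It remains to note that $\|\nabla\phi\|_\infty\le\ell$ and $\|\Delta\phi\|_2+\|\nabla\phi\|_\infty\|\nabla\phi\|_2\le CNL^{3/2}$.

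**Lower bound for $I$.** Put $\zeta=f/(\ell\|f\|_2)$ and $\Sigma\phi=\phi+\zeta-\int\zeta$. By (3.9), $\|\zeta\|_\infty\le C$ and $D(\zeta)\le C$. As $\zeta$ has the sign of $f$, we have $f(e^{2\zeta}-1)\ge cf\zeta$ pointwise. Hence, for large $\ell$,
$$\int fe^{2\zeta}\ge c\int f\zeta-\Big|\int f\Big|\ge\frac c2\,\ell^{-1}\|f\|_2.$$
Since $D(\phi+\zeta)\le D(\phi)+CL^{3/4}$, this gives $I(\Sigma\phi)\gtrsim J(\phi)$. Along the segment from $\phi$ to $\Pi\Sigma\phi$, the value of $D$ changes by at most $CL^{3/4}$. The function itself changes by at most $C\sqrt L$ in the supremum norm, by Proposition 2.7. This proves (b).

**Upper bound for $I$.** Write $u=\phi+\psi$ with $\phi=\Pi u$, so that $D(u)=D(\phi)+D(\psi)$. We have $\|\psi\|_2^2\le D(\psi)/N^2\lesssim\ell^{-2}$, so the set $E=\{\psi>1\}$ has $|E|\lesssim\ell^{-2}$. Applying (2.10) to $(\psi-1)_+$ gives
$$\int_Ee^{2\psi}\lesssim\ell^{-2}e^{D(\psi)}.$$
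Outside $E$ we have $|e^{2\psi}-1|\le C|\psi|$. Therefore, by (3.9),
$$\int Ke^{2u}\le\Big|\int f\Big|+C\|f\|_2\|\psi\|_2+\|f\|_\infty\int_Ee^{2\psi}\lesssim\ell^{-1}\|f\|_2\,e^{D(\psi)}.$$
This is the first claim in (c). In the same way,
$$\int_{B(x,1/\ell)}e^{2u}\le Ce^{2\phi(x)}\int_{B(x,1/\ell)}e^{2\psi}\lesssim\ell^{-2}e^{2\phi(x)+D(\psi)}.$$
The second claim follows from the identity used for (a). ∎

We now transfer Proposition 3.4 from $I$ to $J$.

**Corollary 3.10.** *Assume that (1.1) has no solution, and let $Y=\{\phi\in V:J(\phi)\ge\ell^{-3/2}\}$. There are a homotopy $G_s:Y\to V$ and a continuous map $\xi:Y\to S^2$ such that, for all $\phi\in Y$ and $0\le s\le1$,*
$$G_0\phi=\phi,\qquad G_1\phi=\Phi_{\xi(\phi)},\qquad J(G_s\phi)\gtrsim J(\phi),\qquad K(\xi(\phi))\gtrsim J(\phi).$$

*Proof.* Let $t=\ell^{-2}$ and $h_0=\exp(-L^{5/4})$. Define a continuous map $\sigma$ on $\{I\ge t\}$ by
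$$\sigma[a,v]=\begin{cases}[a,v]&\text{if }h\ge h_0,\\ [(1-h_0)\hat a,v]&\text{if }h\le h_0.\end{cases}$$
By Proposition 2.11, $D(v)\le4L$ and $D(\sigma u)\le CL^{5/4}$, so $\sigma u\in\mathcal B$. The same proposition, (2.3) and $\|\nabla K\|_\infty\le C\ell$ give
$$|I(\sigma u)-I(u)|\le C\ell^9\sqrt{h_0}\le\ell^{-3}.$$
Hence $I(\sigma u)\ge I(u)/2$. For $\phi\in Y$ we have $I(\Sigma\phi)\ge t$ and $D(\Sigma\phi)\le CL$. So $\sigma$ fixes $\Sigma\phi$, by Proposition 2.11(c).

Take $\eta_s$ from Proposition 3.4, with $R$ so large that $h\le h_0$ on the image of $\eta_1$. The homotopy $G_s$ consists of three stages.

The first stage is the segment from $\phi$ to $\Pi\Sigma\phi$. The second stage is the path $s\mapsto\Pi\sigma\eta_s\Sigma\phi$. On both we have $J\gtrsim J(\phi)$, by Proposition 3.8(b) and (c).

The second stage ends at $\Pi u$, where $u=\sigma\eta_1\Sigma\phi=[(1-h_0)\xi,v]$. This defines $\xi=\xi(\phi)$. By Proposition 2.11(b), we have $\mu_u(B(\xi,1/\ell))\ge1/2$ and $\int K\,d\mu_u\le K(\xi)+\ell^{-3}$. Since $\int K\,d\mu_u\ge I(u)\ge t/2$, it follows that $\int K\,d\mu_u\le2K(\xi)$. Proposition 3.8(c) now gives
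$$J(\phi)\lesssim I(u)\le4K(\xi)\,e^{-D(u)}\int_{B(\xi,1/\ell)}e^{2u}\lesssim K(\xi)\,e^{-D(\Pi u-\Phi_\xi)}.$$
In particular $K(\xi)\gtrsim J(\phi)$.

The third stage is the segment from $\Pi u$ to $\Phi_\xi$. It lies in $\mathcal B$, and $D(\,\cdot-\Phi_\xi)$ decreases along it. So $J\gtrsim J(\phi)$ on it, by the last display, Proposition 3.8(a) and $A(\xi)\ge cK(\xi)$. ∎

### 3.3 Amplitude estimate along a path

**Proposition 3.11.** *There is a path in $S^2$, from some point to its antipode, along which $A\ge c\,\ell^{-1/2}\|K\|_2$.*

*Proof.* Let $\tau>0$, and suppose that no component of the open set $\{A>\tau\}$ contains two antipodal points. It suffices to show that $\|K\|_2\le C\ell^{1/2}\tau$.

**A curve of small amplitude.** Suppose that no component of $\{A<2\tau\}$ contains two antipodal points either. Then there are odd, locally constant functions $\epsilon_1$ on $\{A>\tau\}$ and $\epsilon_2$ on $\{A<2\tau\}$ with values $\pm1$. The map
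$$\big(\epsilon_1(A-\tau)_+,\ \epsilon_2(2\tau-A)_+\big):S^2\to\mathbb R^2$$
is continuous, odd and nowhere zero, which contradicts the Borsuk–Ulam theorem. So there is a compact connected set $\Gamma=-\Gamma$ on which $A<2\tau$.

The set $\Gamma$ contains two orthogonal points $e_1,e_2$. Let
$$e_3=e_1\times e_2,\qquad\delta=\max_{x\in\Gamma}x\cdot e_3,\qquad\delta'=\max\{\delta,C_1\ell^{-1/2}\},$$
where the absolute constant $C_1\ge1$ is chosen below. Since $\Gamma\subset\{|x\cdot e_3|\le\delta\}$, it is covered by at most $C\ell^2\delta'$ balls of radius $1/(2\ell)$ with centres in $\Gamma$.

**A conserved current.** For $w\in\mathbb R^3$, let $X_w(x)=w\times x$, and let $\exp(w)$ be the rotation by the angle $|w|$ about $w$. Fix $e\in\Gamma$. The functions $K$ and $X_eK$ have the same eigenvalue, so the field
$$j=K\,\nabla(X_eK)-(X_eK)\,\nabla K$$
is divergence free. Hence it is the rotated gradient of a function $\Psi$.

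By (2.4), $|j|\le C\ell^2\tau^2$ on each ball of the cover. So $\Psi$ oscillates by at most $C\ell\tau^2$ on each ball. Because $\Gamma$ is connected and contains $\pm e$, we get
$$|\Psi(e)-\Psi(-e)|\le C\ell^3\tau^2\delta'.$$
On the other hand, this difference is the flux of $j$ through any meridian from $e$ to $-e$. In polar coordinates about $e$, the flux is $\int_0^\pi(KK_{\varphi\varphi}-K_\varphi^2)\,d\theta/\sin\theta$. Averaging over $\varphi$ and using (2.6) gives
$$|\Psi(e)-\Psi(-e)|=4\int\frac{K_\varphi^2}{\sin^2\theta}=2(2\ell+1)\sum_m|m|\,\|K_m\|_2^2.$$
For a rotation $\mathcal R$, put $d(\mathcal R)=\|K\circ\mathcal R-K\|_2$. This is subadditive under products. Since $|e^{ims}-1|^2\le2|ms|$, the last two displays imply
$$d(\exp(se))\le C\ell^{1/2}\tau\qquad\text{for }e\in\Gamma,\ \ |s|\le\frac{C_1}{\delta'\ell}.\tag{3.12}$$

**A third axis.** We claim that there is $w$ with $|\ell w-e_3|\le1/2$ such that $\exp(w)$ is a product of at most four rotations as in (3.12).

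If $\delta\ge C_1\ell^{-1/2}$, choose $e=\alpha_1e_1+\alpha_2e_2+\delta e_3\in\Gamma$ and $s=1/(\delta\ell)$. Then
$$\exp(se)\exp(-s\alpha_1e_1)\exp(-s\alpha_2e_2)=\exp\big(e_3/\ell+O(s^2)\big).$$
As $s^2\le1/(C_1^2\ell)$, the claim follows if $C_1$ is large enough. If $\delta<C_1\ell^{-1/2}$, take $s=\ell^{-1/2}$. Then the commutator of $\exp(se_1)$ and $\exp(se_2)$ is $\exp(e_3/\ell+O(\ell^{-3/2}))$, and the claim follows again.

**Combining the bounds.** For each of the vectors $z=e_1/\ell,\ e_2/\ell,\ w$, we now have $d(\exp z)\le C\ell^{1/2}\tau$. On harmonics of degree $\ell$, the eigenvalues of $X_z$ are $im|z|$ with $|m||z|\le2$. Hence $\|X_zK\|_2\le Cd(\exp z)$. Since $X_z$ is linear in $z$, it follows that $\|X_{e_i}K\|_2\le C\ell^{3/2}\tau$ for $i=1,2,3$. Finally, $\sum_i\|X_{e_i}K\|_2^2=\lambda\|K\|_2^2$, so $\|K\|_2\le C\ell^{1/2}\tau$. ∎

### 3.4 Bounds for metrics concentrating in several regions

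The next proposition is the improved Moser–Trudinger inequality of Chen and Li [ChL91], with explicit dependence on the distance between the regions.

**Proposition 3.13.** *Let $k\in\{2,3\}$ and $0<\omega\le1$, and let $Z_1,\dots,Z_k\subset S^2$ be measurable sets with mutual distances at least $\omega$. Then for $\phi\in\mathcal B$,*
$$\prod_{j=1}^k\Big(\int_{Z_j}e^{2k\phi}\Big)^{1/k^2}\lesssim\omega^{-2}e^{D(\phi)}.$$

*Proof.* Let $n=\lceil L^2/\omega\rceil$, and write $\phi=\phi'+\phi''$ with $\phi'\in V_n$ and $\phi''\perp V_n$. The functions $\chi_j=(1-2\operatorname{dist}(\cdot,Z_j)/\omega)_+$ are non-zero on disjoint sets. Since $\|\phi''\|_2\le D(\phi'')^{1/2}/n\le1$, we have
$$\sum_jD(\chi_j\phi'')\le(1+2L^{-2})^2D(\phi'')\le D(\phi'')+1.$$
By (2.8), $\int_{Z_j}e^{2k\phi''}\le C\exp(k^2D(\chi_j\phi''))$. By Proposition 2.7, $2\|\phi'\|_\infty\le D(\phi')+\Lambda_n$. So the product is at most $Ce^{\Lambda_n}e^{D(\phi)}\le Cn^2e^{D(\phi)}$. ∎

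**Proposition 3.14.** *Assume $\|K\|_2\le\ell^{-49/100}$, and let $p\in S^2$. There is $r\in[1/4,1/2]$ with the following property. Put*
$$E_1=B(p,r),\qquad E_2=-E_1,\qquad E_3=S^2\setminus(E_1\cup E_2),\qquad Q_j(\phi)=\int_{E_j}K^2e^{4\phi}.$$
*Then for $\phi\in V\cap\mathcal B$:*

*(a) if $Q_1=Q_2\ge Q_3$, then $J(\phi)\lesssim\ell^{-1}$;*

*(b) if $Q_1=Q_2=Q_3$, then $J(\phi)\lesssim\ell^{-1-1/200}$.*

*Proof.* **Choice of $r$.** Let $\omega=\ell^{-1/8}$. We claim that for some $r\in[1/4,1/2]$ we have $|K|\le\ell^{-1/100}$ on the annulus
$$\mathcal A=\{x:|\operatorname{dist}(x,p)-r|\le\omega\}.$$
Otherwise there are at least $c\ell^{1/8}$ points, at mutual distances at least $\omega$, where $|K|>\ell^{-1/100}$. By (2.4) and Hölder's inequality, the ball of radius $1/\ell$ about each of them contributes at least $c\ell^{-2-6/100}$ to $\int K^6$. But (2.5) gives $\int K^6\le C\ell^{-2+6/100}$. Since $1/8>12/100$, this is impossible for large $\ell$. As $|K|$ is even, the same bound holds on $-\mathcal A$.

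**Two regions.** Write $Q=Q_1+Q_2+Q_3$, so that $J=\ell^{-1}e^{-D}Q^{1/2}$. In case (a), Proposition 3.13 for $E_1$ and $E_2$ gives $Q^{1/2}\le C(Q_1Q_2)^{1/4}\lesssim e^{D(\phi)}$, as claimed.

In case (b), suppose first that $\int_{\mathcal A}K^2e^{4\phi}\ge Q/12$. The sets $\mathcal A$ and $E_2$ have distance at least $1$, so
$$Q^{1/2}\le C\Big(\ell^{-2/100}\int_{\mathcal A}e^{4\phi}\int_{E_2}e^{4\phi}\Big)^{1/4}\lesssim\ell^{-1/200}e^{D(\phi)}.$$
The same argument applies to $-\mathcal A$ and $E_1$.

**Three regions.** If neither annulus contributes $Q/12$, then each of the sets $Z_j=E_j\setminus(\mathcal A\cup-\mathcal A)$ contributes at least $Q/6$. Hölder's inequality gives $Q/6\le\|K\|_6^2\,(\int_{Z_j}e^{6\phi})^{2/3}$ for $j=1,2,3$. These sets have mutual distances at least $\omega$. By Proposition 3.13 and (2.5),
$$Q^{1/2}\le C\|K\|_6\prod_{j=1}^3\Big(\int_{Z_j}e^{6\phi}\Big)^{1/9}\lesssim\ell^{\frac16-\frac{49}{100}+\frac14}\,e^{D(\phi)}.$$
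The exponent equals $-11/150<-1/200$, which proves (b). ∎

### 3.5 Applying the Borsuk–Ulam theorem

*Proof of Theorem 1.2.* By Moser's theorem we may assume that $\ell$ is odd. Suppose that $\ell$ is large and that (1.1) has no solution.

We first show that, for $t>0$, every component of $\{K>t\}$ is contractible. By Corollary 3.5, the set $\{K<0\}=-\{K>0\}$ is connected. The set $\{K\le t\}$ is semialgebraic, so it has finitely many components. The minimum of $K$ over any one of them is a local minimum of $K$ on $S^2$, and it is negative by the strong maximum principle. So each component meets $\{K<0\}$, and $\{K\le t\}$ is connected. Hence the components of its complement are simply connected planar domains, and these are contractible.

Let $G_s$ and $\xi$ be as in Corollary 3.10. We distinguish two cases.

**Case 1: $\|K\|_2\ge\ell^{-49/100}$.** Call a continuous map $g:S^k\to V$ *admissible* if, for all $y$,
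$$g(-y)=g(y)^-\qquad\text{and}\qquad J(g(y))\gtrsim\ell^{-99/100}.$$
Proposition 3.11 gives a path between antipodal points on which $A\ge c\ell^{-99/100}$. Together with its antipodal image, it forms an odd loop $\gamma:S^1\to S^2$. Since $\Phi_{-x}=\Phi_x^-$, Proposition 3.8(a) shows that $y\mapsto\Phi_{\gamma(y)}$ is admissible.

Let $g:S^k\to V$ be admissible, with $k\in\{1,2\}$. The homotopy $G_s$ deforms $g$ into $y\mapsto\Phi_{\xi(g(y))}$. The map $\xi\circ g$ takes values in one component of $\{K>t\}$, for some $t\gtrsim\ell^{-99/100}$, so it is null-homotopic there. For $x$ in this component we have $J(\Phi_x)\gtrsim A(x)\ge ct$. Thus $g$ extends to the upper hemisphere of $S^{k+1}$ with $J\gtrsim\ell^{-99/100}$. Extend it to the lower hemisphere by $g(-y)=g(y)^-$. Since $J(\phi^-)=J(\phi)$, the extension is admissible.

After two such steps we have an admissible map $g:S^3\to V$. The map
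$$S^3\to\mathbb R^3,\qquad y\mapsto\int x\,e^{4g(y)}$$
is odd, so it has a zero $y$ by the Borsuk–Ulam theorem. For $\phi=g(y)$ this means $2\phi\in\mathcal S$, and (2.9) gives $\int e^{4\phi}\le e^{2D(\phi)}$. Hence $J(\phi)\le\ell^{-1}$. For large $\ell$ this contradicts $J(\phi)\gtrsim\ell^{-99/100}$.

**Case 2: $\|K\|_2<\ell^{-49/100}$.** Choose $p$ with $|K(p)|=1$, so that $A(\pm p)\ge c$. Let $E_j$ and $Q_j$ be as in Proposition 3.14, and let $Q=Q_1+Q_2+Q_3$. Consider the path
$$\phi_\theta=(1-\theta)\Phi_p+\theta\,\Phi_{-p},\qquad0\le\theta\le1.$$
By Proposition 2.7, $D(\Phi_p-\Phi_{-p})=2\Lambda+O(1)$. So $D(\phi_\theta-\Phi_x)\le\Lambda/2+C$ for $x=p$ or $x=-p$. Proposition 3.8(a) gives
$$J(\phi_\theta)\gtrsim\ell^{-1}\quad\text{for all }\theta,\qquad J(\phi_0),\,J(\phi_1)\gtrsim1.$$
Therefore $J(G_s\phi_\theta)\gtrsim\ell^{-1}$ for all $(\theta,s)\in[0,1]^2$. In particular, all these functions lie in $\mathcal B$. Define
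$$\mathcal F:[0,1]^2\to\mathbb R^2,\qquad\mathcal F(\theta,s)=\big(Q_1-Q_2,\ Q_1+Q_2-2Q_3\big)(G_s\phi_\theta).$$
By Proposition 3.14(b), $\mathcal F$ has no zero. We compute its winding number on the boundary of the square. Let $\mathcal L$ be the ray $\{0\}\times[0,\infty)$, which corresponds to $Q_1=Q_2\ge Q_3$.

- On the sides $\theta=0$ and $\theta=1$ we have $J\gtrsim1$. So $\mathcal F$ avoids $\mathcal L$ there, by Proposition 3.14(a).
- On the side $s=1$ we have $G_1\phi_\theta=\Phi_\xi$ with $A(\xi)\ge cK(\xi)\gtrsim\ell^{-1}$. By (3.7), $Q\gtrsim\ell^{-4}e^{4\Lambda}\gtrsim\ell^4$. One of $E_1,E_2$ has distance at least $1$ from $\xi$, so $\min\{Q_1,Q_2\}\le C$ by Proposition 2.7. Again $\mathcal F$ avoids $\mathcal L$.
- On the side $s=0$ we have $\max\{\phi_\theta(p),\phi_\theta(-p)\}\ge\Lambda/2-C$, so $Q\gtrsim\ell^2$ by (3.7). Proposition 2.7 gives $Q_3\le C$ for all $\theta$, as well as $Q_2(\phi_0)\le C$ and $Q_1(\phi_1)\le C$. So $\mathcal F$ stays in the open upper half plane, starts to the right of $\mathcal L$ and ends to the left of it.

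Thus the winding number of $\mathcal F$ about $0$ is $\pm1$. This is impossible, because $\mathcal F$ has no zero on the square.

Each case gives a contradiction once $\ell$ exceeds an absolute constant $\ell_0$. Hence (1.1) has a solution. ∎

## A Numerical values

The table lists the parameters used in Section 3, where $L=\log\ell$ and $\|K\|_\infty=1$. None of them has been optimised.

| Quantity | Value |
|---|---|
| Frequency cut-off $N$ | $\lfloor\ell/L^3\rfloor$ |
| Energy bound defining $\mathcal B$ | $L^{3/2}$ |
| Smallest concentration scale $h_0$ | $\exp(-L^{5/4})$ |
| Factor allowed in $\lesssim$ | $\exp(CL^{3/4})$ |
| Value of $\lVert K\rVert_2$ separating the two cases | $\ell^{-49/100}$ |
| Half-width $\omega$ of the annulus | $\ell^{-1/8}$ |
| Conflicting lower and upper bounds for $J$ in Case 1 | $\ell^{-99/100}$ and $\ell^{-1}$ |
| Conflicting lower and upper bounds for $J$ in Case 2 | $\ell^{-1}$ and $\ell^{-1-1/200}$ |
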